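\documentclass{amsart}
\usepackage{enumerate, amssymb}

\def\Bcal{{\mathcal{B}}}
\def\Fcal{{\mathcal{F}}}
\def\Scal{{\mathcal{S}}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\id{\mathrm{id}}
\newcommand{\indicator}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}[section]
\numberwithin{equation}{section}

\title[All scaling limits in varying environment]{All the scaling limits of Galton Watson processes in varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the scaling limits of Galton Watson processes in varying environment, with no assumption on the offspring distributions. Under a canonical renormalization of space and time, every sequence of such processes is tight in the Skorohod space. We give a necessary and sufficient condition for convergence and we classify the limits. They are Markov processes that move on a tree of scales. Along each branch they are branching processes, with continuous and discrete phases, governed by a backwards integral equation.

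We also classify the limits on the usual linear scale, across any number of bottlenecks. These need not be Markov, and they can come back from $0$ and from $\infty$. In particular, we resolve the indeterminate form $\infty \times 0$ met by Bansaye and Simatos when an explosive process enters a bottleneck.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to find every scaling limit of Galton Watson processes in varying environment. For each $n \geq 1$ we are given offspring distributions $(q_{i,n}, i \geq 0)$ and a population $(Z_{i,n}, i \geq 0)$ that starts from $n$ individuals, each member of generation $i$ having an independent number of children with law $q_{i,n}$. We ask on which scales of space and time the population should be observed, and what can be seen as $n \to \infty$. Space is normalized by multiplication only: fluctuations around a centering are not considered.

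In constant environment the answer is classical. Lamperti~\cite{Lamperti} identified the limits as the continuous state branching processes (CSBP), and Grimvall~\cite{Grimvall} gave a necessary and sufficient condition for convergence. In varying environment, sufficient conditions were obtained by Kurtz~\cite{Kurtz} and Borovkov~\cite{Borovkov} for finite variance, and then by Bansaye and Simatos~\cite{BS} and by Fang, Li and Liu~\cite{FLL} beyond it.

The theorem of~\cite{BS}, which is our starting point, concerns $X_n(t) = n^{-1} Z_{\gamma_n(t),n}$ for a time-change $\gamma_n$. It has three limitations. The time-change has to be guessed, although finding it was the question that motivated that paper. The drift has to be of finite variation. Finally, the theorem stops at the \emph{bottlenecks}, the times at which a population of order $n$ is reduced to $o(n)$. If the limit has exploded before such a time, one faces a product $\infty \times 0$, and an example in~\cite{BS} indicates that many outcomes are possible. Fang and Li~\cite{FL} later continued the limiting process through bottlenecks by means of a stochastic equation, but this does not tell what the discrete processes do.

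\medskip

We remove these limitations by looking at all the space scales at once. The population is encoded by the family of martingales $\exp(-h_i(\theta) Z_i)$, where $\theta > 0$ and $h_i(\theta)$ is chosen so that the mean is $e^{-\theta}$. Time is measured by the clock
\[ c_i = \E\left[ \left( \frac{Z_i - Z'_i}{Z_i + Z'_i} \right)^2 \right], \]
where $Z'$ is an independent copy of $Z$. We prove three theorems.

The first one says that in these coordinates \emph{every} sequence of Galton Watson processes in varying environment is tight. It gives a criterion for convergence and the complete list of the limits. At each time the $\theta$-axis carries a family of disjoint intervals, one for each order of magnitude that the population may have. These intervals shrink and split as time passes, so they form a tree, and the population follows a random branch of it.

The second theorem describes the motion along a branch. It is a branching process, which is discrete when the population is of bounded size and continuous otherwise. It has no bottleneck, and it satisfies an extension of the backwards equation of~\cite{BS} whose coefficients automatically have finite variation.

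The third theorem classifies the limits of $X_n$ itself, for arbitrary $q_{i,n}$ and $\gamma_n$. Dividing by $n$ amounts to watching one interval at each time, and at a bottleneck the observer changes branch. As a consequence, suppose that an explosive CSBP meets a bottleneck. Then there is a deterministic time $\sigma$ such that the process comes out at $\infty$ if it has exploded by time $\sigma$, and at $0$ otherwise. Every $\sigma$ before the bottleneck is possible.

The main estimate is an entropy inequality, Lemma~\ref{lem:entropy}, which bounds the increments of the martingales by those of the clock, uniformly over all environments and all states. The martingales themselves go back to Seneta~\cite{Seneta} and Heyde~\cite{Heyde}. The other earlier ideas that we use are discussed in Section~\ref{sub:comparison}.

\subsection*{Organization of the paper} Section~\ref{sec:results} states the results, compares them with the literature and gives applications. Section~\ref{sec:prelim} collects the basic estimates. The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}. Appendix~\ref{app} constructs environments with a prescribed limit.

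\section{Notation and results} \label{sec:results}

\subsection{General notation}

We write $\N = \{0,1,\ldots\}$, and the words increasing and decreasing are used in the weak sense. Random variables take values in the compact space $[0,\infty]$. The \emph{Laplace exponent} of $Y$ is the concave increasing function $\lambda \in (0,\infty) \mapsto -\log \E(e^{-\lambda Y})$. It is non-constant if and only if $\P(0<Y<\infty)>0$, and then its derivative is positive everywhere. Convergence in law is equivalent to pointwise convergence of Laplace exponents.

A \emph{Bernstein function} is a finite function of the form
\[ v(\lambda) = a + b\lambda + \int_{(0,\infty)} (1-e^{-\lambda x}) \, \pi(dx), \quad \lambda > 0, \]
with $a \geq 0$, drift $b \geq 0$ and L\'evy measure $\pi$. This class is stable under composition and under finite pointwise limits~\cite[Chapter~3]{SSV}. Adding to it the constant $\infty$, we get a set $\Bcal$ which is compact and metrizable for pointwise convergence.

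Let $\xi_{i,n}$ have law $q_{i,n}$, and recall that $Z_{0,n} = n$. We only exclude the trivial case $q_{i,n} = \delta_0$. All the statements also hold along subsequences. The index $n$ is dropped when a single process is considered.

\subsubsection*{Space} For $h \in [0,\infty]$ let
\[ \ell_i(h) = -\log \E(e^{-h \xi_i}) \quad \text{and} \quad \Phi_i(h) = -\log \E(e^{-h Z_i}), \]
with $\infty \times 0 = 0$ in the exponent. Thus $\Phi_0(h) = nh$ and $\Phi_{i+1} = \Phi_i \circ \ell_i$. The numbers $\bar\theta_i = \Phi_i(\infty) = -\log \P(Z_i = 0)$ decrease. For $\theta > 0$ we put
\[ h_i(\theta) = \Phi_i^{-1}(\theta) \ \text{ if } \theta < \bar\theta_i, \qquad h_i(\theta) = \infty \ \text{ otherwise}, \]
and
\begin{equation} \label{eq:M}
M_i(\theta) = e^{-h_i(\theta) Z_i} \ \text{ if } Z_i > 0, \qquad M_i(\theta) = \indicator{\theta < \vartheta} \ \text{ if } Z_i = 0.
\end{equation}
Here $\vartheta = \Phi_k(\ell_k(\infty) + \mathbf{e}/Z_k)$, where $k$ is the last non-empty generation and $\mathbf{e}$ is an independent standard exponential variable. This convention only serves to keep the martingale property at extinction. Since $\vartheta \in (\bar\theta_{k+1}, \bar\theta_k)$, we have $M_i(\theta) = e^{-h_i(\theta) Z_i}$ in both cases when $\theta < \bar\theta_i$.

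The function $M_i$ determines $Z_i$. It belongs to the set $\Scal$ of decreasing right-continuous functions from $(0,\infty)$ to $[0,1]$, which is compact for the norm
\[ \norm{f}^2 = \int_0^\infty f(\theta)^2 e^{-2\theta} d\theta. \]

\subsubsection*{Time} Let $c_i$ be the clock defined in the introduction, with the convention $0/0 = 1$. We will see that $0 = c_0 \leq c_1 \leq \cdots \leq 1$. The $n$-th process is observed up to an arbitrary finite generation $N_n$, and we set
\[ \T_n = \{c_{i,n} : i \leq N_n\}, \quad \kappa_n(t) = \max\{i \leq N_n : c_{i,n} \leq t\}, \quad M^n_t = M_{\kappa_n(t),n}, \ t \geq 0. \]

\subsubsection*{Characteristics} For $\theta < \bar\theta_{k+1}$, writing $h_k = h_k(\theta)$, define
\[ \psi_k(\lambda) = \frac{\ell_k(\lambda h_{k+1})}{h_k}, \quad \nu_k(dx) = \frac{1}{h_k} \P(h_{k+1} \xi_k - h_k \in dx), \quad \beta_k = \int w \, d\nu_k, \]
where $w(x) = 1 - (1+x)e^{-x} \geq 0$. The measure $\nu_k$ is the one used in~\cite{BS}, except that an individual of generation $k$ has mass $h_k$ instead of $1/n$, and $\beta_k$ is a truncated second moment. Finally, let
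\begin{equation} \label{eq:V}
V_i(\theta) = \theta \prod_{k<i} (1-\beta_k) \ \text{ if } \theta < \bar\theta_i, \qquad V_i(\theta) = 0 \ \text{ otherwise}.
\end{equation}

We say that \emph{the environments converge to $(\T,V)$} if $\T_n$ converges to the compact set $\T$ in Hausdorff distance, and if $V_{i_n,n}(\theta) \to V_t(\theta)$ for every $\theta>0$ whenever $i_n \leq N_n$ and $c_{i_n,n} \to t$.

\subsection{Main results} \label{sub:main}

We first describe the limiting objects. The \emph{scales} of a continuous function $V : (0,\infty) \to [0,\infty)$ are the connected components of $\{V>0\}$. A \emph{chart} of a scale $I$ is a differentiable bijection $\phi : (0,\infty) \to I$ such that
\[ \lambda \phi'(\lambda) = V(\phi(\lambda)). \]
Since $\int_{\phi(1)}^{\phi(\lambda)} dx/V(x) = \log \lambda$, a chart is determined by $\phi(1)$, and two charts of $I$ differ by a linear change of variable. If every scale has a chart, we define
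\[ \theta \oplus \theta' = \begin{cases} \phi\big(\phi^{-1}(\theta) + \phi^{-1}(\theta')\big) & \text{if $\theta, \theta'$ lie in one scale, with chart $\phi$,} \\ \max(\theta,\theta') & \text{otherwise.} \end{cases} \]
The operation attached to $V_t$ is written $\oplus_t$.

\begin{Def}
A \emph{scale system} is a compact set $\T \subset [0,1]$ containing $0$, together with a continuous function $V : \T \times (0,\infty) \to [0,\infty)$, such that the following conditions hold.
\begin{enumerate}[\normalfont ({S}1)]
\item $V_t(\theta)$ is decreasing in $t$, $V_0(\theta) = \theta$, and $t = 1 - 4\int_0^\infty V_t(\theta) e^{-2\theta} d\theta$ for $t \in \T$.
\item Every scale $I$ of every $V_t$ has a chart $\phi_I$.
\item For all $0 = t_0 < \cdots < t_K$ in $\T$, one can give a \emph{span} $\delta_I \geq 0$ to each scale $I$ of each $V_{t_k}$ in the following way. The span is zero unless $k \geq 1$ and $I$ is the rightmost scale of $V_{t_k}$. If $I' \subset I$ are scales of $V_{t_{k+1}}$ and $V_{t_k}$ respectively, and $u = \phi_I^{-1} \circ \phi_{I'}$, then
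\[ F = \big(1-e^{-\delta_I u}\big)/\delta_I \qquad (F = u \text{ if } \delta_I = 0) \]
is a Bernstein function. If moreover $\delta_{I'}>0$, then $F$ has no drift and its L\'evy measure is carried by $\delta_{I'} \N$.
\end{enumerate}
\end{Def}

Each scale of $V_t$ lies in one scale of $V_s$ for $s<t$, so the scales form a tree. The span is the mass of one individual. When all spans vanish, (S3) just says that one passes from a scale to its descendants by Bernstein functions. The \emph{gaps} of $\T$ are the bounded components of its complement, and $J$ is the set of their right endpoints. For $t \geq 0$ we put $\underline t = \max(\T \cap [0,t])$ and $V_t = V_{\underline t}$.

\begin{Thm}[All scales at once] \label{thm:main}
For arbitrary environments and horizons, the following properties hold.
\begin{enumerate}[\normalfont I.]
\item \label{p:tight} The sequence $(M^n)$ is tight in the Skorohod space $D([0,\infty),\Scal)$.
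\item \label{p:class} It converges weakly if and only if the environments converge. The pairs $(\T,V)$ that occur as limits are exactly the scale systems.
\end{enumerate}
Assume now that the environments converge to $(\T,V)$, and let $M$ be the limit of $(M^n)$, with natural filtration $(\Fcal_t)$.
\begin{enumerate}[\normalfont I.]
\setcounter{enumi}{2}
\item \label{p:scales} Let $c_{i_n,n} \to t$. If $V_t(\theta)>0$, then $h_{i_n,n}(\theta) Z_{i_n,n}$ converges in law, and the Laplace exponent of the limit is the chart of $V_t$ with $\phi(1) = \theta$. Conversely, if $\sigma_n Z_{i_n,n}$ converges to a law that charges $(0,\infty)$, then $\sigma_n \sim h_{i_n,n}(\theta)$ for some $\theta$ with $V_t(\theta)>0$.
\item \label{p:law} The process $M$ is Markov. Its law is characterized by $M_0(\theta) = e^{-\theta}$ and
\begin{equation} \label{eq:transition}
\E\big[ M_t(\theta_1) \cdots M_t(\theta_k) \mid \Fcal_s \big] = M_s(\theta_1 \oplus_t \cdots \oplus_t \theta_k), \quad s \leq t.
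\end{equation}
If $V_t(\theta) = 0$, then $M_t(\theta) \in \{0,1\}$ almost surely. For each scale $I$ of $V_t$ there is a random variable $Y_I \in [0,\infty]$ with $M_t(\phi_I(\lambda)) = e^{-\lambda Y_I}$ for all $\lambda>0$. Almost surely, $0<Y_I<\infty$ for at most one scale $I$ of $V_t$.
\end{enumerate}
\end{Thm}

The next theorem gives the dynamics along one branch of the tree. Let
\[ g(x,\lambda) = \frac{1 - e^{-\lambda x} - \lambda(1-e^{-x})}{w(x)}, \qquad g(0,\lambda) = \lambda - \lambda^2, \quad g(\infty,\lambda) = 1-\lambda. \]

\begin{Thm}[Behavior along a branch] \label{thm:branch}
Assume that the environments converge to $(\T,V)$. Fix $\theta>0$ and $t_* \in \T$ with $V_{t_*}(\theta)>0$, and generations $j_n \leq N_n$ with $c_{j_n,n} \to t_*$. For $s \leq t$ in $\T_* = \T \cap [0,t_*]$, let $\phi_t$ be the chart of $V_t$ with $\phi_t(1) = \theta$, and let $u(s,t,\cdot) = \phi_s^{-1} \circ \phi_t$. Put $Y_{i,n} = h_{i,n}(\theta) Z_{i,n}$.
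\begin{enumerate}[\normalfont I.]
\item \label{b:conv} The process $(Y_{\kappa_n(t) \wedge j_n,n}, t \geq 0)$ converges weakly in $D([0,\infty),[0,\infty])$ to $Y_t = -\log M_{t \wedge t_*}(\theta)$. Moreover $Y_{i_n,n} \to Y_t$ in law whenever $i_n \leq j_n$ and $c_{i_n,n} \to t$, jointly for finitely many such sequences. The limit is a branching process:
\[ \E\big[e^{-\lambda Y_t} \mid \Fcal_s\big] = e^{-Y_s u(s,t,\lambda)}. \]
It has no bottleneck, since $u(s,t,\lambda)$ lies between $1$ and $\lambda$.
\item \label{b:A} Whenever $i_n \leq j_n$ and $c_{i_n,n} \to t$, the sum $\sum_{k<i_n} (\psi_{k,n}(\lambda) - \lambda)$ converges to a limit $A(t,\lambda)$. For $y \in J$, let $\Delta A(y,\lambda)$ be its increment across the gap ending at $y$. There are $C<\infty$ and a finite measure $\Lambda$ on $\T_* \times [-C,\infty]$ such that
\[ A(t,\lambda) = \int_{y \in (0,t] \setminus J} g(x,\lambda) \, \Lambda(dy \, dx) + \sum_{y \in J \cap (0,t]} \Delta A(y,\lambda). \]
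\item \label{b:eq} The function $s \mapsto u(s,t,\lambda)$ is the unique measurable solution on $\T \cap [0,t]$, bounded away from $0$ and $\infty$, of
\begin{equation} \label{eq:backward}
u(s) = \lambda + \int_{y \in (s,t] \setminus J} g(x,u(y)) \, \Lambda(dy \, dx) + \sum_{y \in J \cap (s,t]} \Delta A(y,u(y)).
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Rk} \label{rk:BS}
Suppose that $\max_{i \leq j_n} h_{i,n}(\theta) \to 0$. The proof shows that $\Lambda$ is then carried by $\{x \geq 0\}$ and, by~\eqref{eq:step}, that $\Delta A(y,\lambda) = \int g(x,\lambda) \Lambda(\{y\} \times dx)$. In this case~\eqref{eq:backward} is the equation of~\cite{BS}, with an extra killing term coming from $x = \infty$. Its Gaussian part is $\Lambda(\cdot \times \{0\})$, its L\'evy measure is $\Lambda/w$, and its drift has finite variation. Mass on $\{x<0\}$ only comes from the discrete phases, in which single individuals are visible.
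\end{Rk}

We now return to the linear scale. Let $\gamma_n : [0,\infty) \to \N$ be arbitrary increasing functions with $\gamma_n(0)=0$, and let $X_n(t) = n^{-1} Z_{\gamma_n(t),n}$.

Two elements $U, U'$ of $\Bcal$ are \emph{separated} if $\sup U \leq \inf U'$ or $\sup U' \leq \inf U$. We say that $U'$ is \emph{subordinate} to $U$ if $U$ is non-constant and $U' = U \circ v$ for a non-zero Bernstein function $v$. A \emph{chain} is a family $(U_t)$ in $\Bcal$, with $U_0 = \id$, such that for all $s<t$ the function $U_t$ is separated from $U_s$ or subordinate to it. Given a chain, put $a_t = \inf U_t$ and $b_t = \sup U_t$, and define continuous maps of $[0,\infty]$ by
\[ S_{t,\lambda}(\theta) = \begin{cases} U_t(\lambda) & \text{if } \theta \leq a_t, \\ U_t\big(\lambda + U_t^{-1}(\theta)\big) & \text{if } a_t < \theta < b_t, \\ \theta & \text{if } \theta \geq b_t. \end{cases} \]

\begin{Thm}[All limits on the linear scale] \label{thm:linear}
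Let $T \subset [0,\infty)$ be any set of times containing $0$.
\begin{enumerate}[\normalfont I.]
\item \label{l:fdd} The finite-dimensional distributions of $(X_n(t), t \in T)$ converge if and only if $X_n(t)$ converges in law for each $t \in T$. The Laplace exponents $U_t$ of the limits then form a chain, and the limiting process satisfies
\begin{equation} \label{eq:fdd}
\E\big[e^{-\lambda_1 X(t_1) - \cdots - \lambda_k X(t_k)}\big] = \exp\big(-S_{t_1,\lambda_1} \circ \cdots \circ S_{t_k,\lambda_k}(0)\big)
\end{equation}
for all $t_1 < \cdots < t_k$ and $\lambda_1,\ldots,\lambda_k>0$.
\item \label{l:converse} Conversely, every chain defines a process $X$ through~\eqref{eq:fdd}. If $T$ is countable, this process is the limit of some sequence $(X_n)$.
\item \label{l:theta} The process $X$ can be coupled with a standard exponential variable $\Theta$ so that, for each $t$, almost surely,
\[ \{X(t) = \infty\} = \{\Theta < a_t\} \quad \text{and} \quad \{X(t) = 0\} = \{\Theta > b_t\}. \]
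\end{enumerate}
\end{Thm}

\begin{Rk}
If each $U_{t_{l+1}}$ is subordinate to $U_{t_l}$, then~\eqref{eq:fdd} is the usual composition formula for a branching process. No regularity of paths holds in general, because $U_t(\lambda) = f(t)\lambda$ is a chain for every positive function $f$ with $f(0)=1$. For this reason functional convergence is stated in the canonical coordinates.
\end{Rk}

\subsection{Around the bottleneck} \label{sub:bottleneck}

Three generations suffice to see the new phenomena. In generation $0$, let an individual have $n^2$ children with probability $1/n$, $n$ children with probability $1/n$, and none otherwise. In generation $1$, let it have one child with probability $1/n$ and none otherwise. In generation $2$, let it have exactly $n$ children.

The numbers of families of sizes $n^2$ and $n$ born in the first step converge to independent Poisson variables $N$ and $N'$ with mean $1$. There are then two scales, $(0,1)$ and $(1,2)$. With $\gamma_n(t) = \lfloor t \rfloor$, the limit is
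\[ (X(1),X(2),X(3)) = \begin{cases} (\infty, N, \infty) & \text{if } N \geq 1, \\ (N', 0, N'') & \text{if } N = 0, \end{cases} \]
where $N''$ is Poisson with mean $N'$. This process comes back from $\infty$ and from $0$, and it is not Markov. On the second line it goes through a discrete phase at time $2$.

We now turn to the situation of~\cite{BS}. Define $U_n(s,t,\lambda)$ by
\[ \E[e^{-\lambda X_n(t)} \mid X_n(s) = x] = e^{-x U_n(s,t,\lambda)}. \]
A bottleneck between times $r$ and $t$ means that $U_n(r,t,1) \to 0$.

\begin{Prop}[The form $\infty \times 0$] \label{prop:bottleneck}
Let $r<t$ and assume that $U_n(r,t,1) \to 0$. Assume that $(X_n)$ converges on $[0,r]$, and that $s \mapsto \P(X(s) = \infty)$ is increasing there. Extend $X$ to time $t$ by taking a limit along any subsequence.
\begin{enumerate}[\normalfont I.]
\item If $s \mapsto \P(X(s) = \infty)$ is continuous on $[0,r]$, there is a deterministic $\sigma \in [0,r]$ such that, almost surely, $X(t) = \infty$ if $X(\sigma) = \infty$ and $X(t) = 0$ otherwise.
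\item In general, if the event $\{0<X(t)<\infty\}$ has positive probability, there is a deterministic $\sigma \in [0,r]$ such that, almost surely on this event, $X(s)<\infty$ for each $s<\sigma$ and $X(s) = \infty$ for each $s \in (\sigma,r]$.
\item In case {\normalfont I}, suppose that the bottleneck is a single generation with law $(1-p_n)\delta_0 + p_n \delta_1$, where $p_n \to 0$. Then $X_n(t)$ converges in law if and only if $\P(p_n X_n(r)>1)$ converges, and the limit of this probability is $\P(X(\sigma) = \infty)$. Every $\sigma \in [0,r]$ is obtained for some choice of $(p_n)$.
\end{enumerate}
\end{Prop}

Case I applies whenever $X$ is a CSBP on $[0,r]$, since its explosion time has no atom~\cite{Grey74}. The limiting triplet of~\cite{BS} does not depend on the rate at which $p_n$ vanishes. Hence no condition on this triplet can determine the limit across a bottleneck, and a general criterion must involve several scales, as~\eqref{eq:V} does.

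\subsection{Comparison with earlier work} \label{sub:comparison}

The theorems of~\cite{BS, Borovkov, FLL, Kurtz} start from given scales and give sufficient conditions for convergence to a branching process on one scale. Their conditions are easier to check than ours, because they do not involve the constants $h_i(\theta)$. In return, Theorems~\ref{thm:main} and~\ref{thm:linear} have no hypothesis and list all the limits.

At a bottleneck, the process of Fang and Li~\cite{FL} jumps to $0$ if it is finite and stays at $\infty$ otherwise. This is the extreme case $\sigma = r$ of Proposition~\ref{prop:bottleneck}. Gumenyuk, Hasebe and P\'erez~\cite{GHP} identify stochastically continuous branching processes with reverse evolution families of Bernstein functions. These give chains in which separation never occurs.

It is observed in~\cite{BS} that the conditions for convergence are close to those for a process with independent increments. Property~\ref{b:A} of Theorem~\ref{thm:branch} is a general form of this fact. Indeed, when the $1/h_k$ are integers, $\sum_k (\psi_k(\lambda)-\lambda)$ is minus the logarithm of the Laplace transform of a sum of independent variables, with $1/h_k$ copies of $h_{k+1}\xi_k - h_k$ for each $k$.

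The martingales $e^{-h_i Z_i}$ are a standard tool for the long-time behavior of \emph{one} branching process~\cite{CH, Grey77, Heyde, SB, Seneta}. The division of the $\theta$-axis into scales and a remainder is the analogue of the irregular and regular points of Schuh and Barbour~\cite{SB}. MacPhee and Schuh~\cite{MS} showed that one process in varying environment can have two rates of growth; see also~\cite{Iyer}. The variable $\Theta$ resembles the lowest level in the construction of Kurtz and Rodrigues~\cite{KR}. The operations $\oplus_t$ are ordinal sums, as in the theory of Mostert and Shields~\cite{MoS}, and such sums are known to arise as limits of Archimedean copulas~\cite{KMP}. Tightness with fixed times of discontinuity is studied in~\cite{BKS}. We prove directly what we need from these theories.

\subsection{Applications}

\subsubsection{The right time scale} Suppose that $X_n(t)$ converges in law to $X(t)$, and let $X'(t)$ be an independent copy. The function $((x-x')/(x+x'))^2$ extends continuously to $[0,\infty]^2$ minus the two points $(0,0)$ and $(\infty,\infty)$. Let $d(t)$ be its expectation at $(X(t),X'(t))$, with the value $0$ at these two points. Then every limit point of $c_{\gamma_n(t),n}$ lies between $d(t)$ and $d(t) + \P(X(t)=0)^2 + \P(X(t)=\infty)^2$.

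Assume for instance that $\gamma_n(t) = \lfloor \Gamma_n t \rfloor$, that $X(t) \to 1$ in probability as $t \to 0$, and that $X(1)$ is not constant. Let $0<\varepsilon<d(1)$. For large $n$, the first generation at which the clock exceeds $\varepsilon$ lies between $t_\varepsilon \Gamma_n$ and $\Gamma_n$, for some $t_\varepsilon>0$. So if a correct time scale exists, the clock finds it up to a bounded factor.

\subsubsection{Random environment} Property~\ref{p:tight} of Theorem~\ref{thm:main} holds for every sequence, so the laws of all the processes $M^n$ form a relatively compact set. For random environments with any dependence structure, the quenched laws are therefore tight as random probability measures. Their limit points are the laws attached to random scale systems.

\subsubsection{Drifts of infinite variation} Let $X$ be a limit on the linear scale with $U_t$ non-constant, and put $\theta = U_t(1)$. Take $N_n = \gamma_n(t)$, and pass to a subsequence along which the environments converge and $c_{\gamma_n(s),n} \to c(s)$ for all $s \leq t$. For each $s \leq t$ with $a_s<\theta<b_s$ we have $n h_{\gamma_n(s),n}(\theta) \to U_s^{-1}(\theta)$. By Theorem~\ref{thm:branch}, jointly in law over these times,
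\[ X(s) = Y_{c(s)} \big/ U_s^{-1}(\theta). \]
Thus all the roughness of $X$ sits in a deterministic factor, and $Y$ has coefficients of finite variation. This extends the representation by a transformed Feller diffusion that is used in~\cite{Borovkov, Kurtz}.

\section{Additional notation and preliminary results} \label{sec:prelim}

\subsection{Additional notation}

Let $\Fcal_i$ be generated by $Z_0,\ldots,Z_i$ and by $\vartheta$ on $\{Z_i=0\}$. Let $\oplus_i$ be the operation with the single scale $(0,\bar\theta_i)$ and the chart $\Phi_i$. For $i \leq j$ and $\theta<\bar\theta_j$, put
\[ Y_i = h_i(\theta) Z_i, \qquad \phi_i(\lambda) = \Phi_i(\lambda h_i(\theta)), \qquad u_{i,j} = \psi_i \circ \cdots \circ \psi_{j-1}. \]
The branching property gives
\begin{equation} \label{eq:branching}
\E[e^{-\lambda Y_j} \mid \Fcal_i] = e^{-Y_i u_{i,j}(\lambda)}, \qquad \phi_j = \phi_i \circ u_{i,j}, \qquad \phi_0(\lambda) = \theta\lambda.
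\end{equation}
Since $h_k = \ell_k(h_{k+1})$, each $\psi_k$ is concave and increasing and fixes $0$ and $1$. Hence $u_{i,j}(\lambda)$ lies between $1$ and $\lambda$. The same relation says that $\int (1-e^{-x}) \nu_k(dx) = 0$. Therefore
\begin{equation} \label{eq:psi}
\psi_k(\lambda) - \lambda = -\frac{1}{h_k} \log\big(1 - h_k G_k(\lambda)\big), \quad \text{where } G_k(\lambda) = \int g(x,\lambda) w(x) \nu_k(dx).
\end{equation}
We have $G_k(1)=0$ and $G_k'(1) = -\beta_k$, so $1-\beta_k = \psi_k'(1) \in (0,1]$. By the chain rule,
\begin{equation} \label{eq:V2}
u_{i,j}'(1) = \frac{V_j(\theta)}{V_i(\theta)}, \qquad V_i(\Phi_i(h)) = h \Phi_i'(h), \qquad 0 \leq V_{i+1}(\theta) \leq V_i(\theta) \leq \theta.
\end{equation}
The change of variable $\theta = \Phi_i(h)$ gives
\[ \int_0^\infty V_i(\theta) e^{-2\theta} d\theta = \int_0^\infty h \, \E\big[Z_i e^{-hZ_i}\big]^2 dh = \E\left[ \frac{Z_i Z_i'}{(Z_i+Z_i')^2} ; Z_iZ_i'>0 \right], \]
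that is,
\begin{equation} \label{eq:clock}
c_i = 1 - 4\int_0^\infty V_i(\theta) e^{-2\theta} d\theta.
\end{equation}
In particular the clock is increasing.

\subsection{Key estimates}

\begin{Lem} \label{lem:martingale}
For each $\theta>0$, $(M_i(\theta))$ is a martingale with mean $e^{-\theta}$. For $i_1 \leq \cdots \leq i_k$,
\begin{equation} \label{eq:moments}
\E\big[M_{i_1}(\theta_1) \cdots M_{i_k}(\theta_k)\big] = \exp\Big( -\theta_1 \oplus_{i_1} \big(\theta_2 \oplus_{i_2} (\cdots \oplus_{i_{k-1}} \theta_k)\big) \Big).
\end{equation}
\end{Lem}

\begin{proof}
If $\theta<\bar\theta_{i+1}$, then $\E[M_{i+1}(\theta) \mid \Fcal_i] = M_i(\theta)$ by~\eqref{eq:branching}. If $\theta \geq \bar\theta_i$ or $Z_i=0$, then $M_{i+1}(\theta) = M_i(\theta)$. In the remaining case, $h_i(\theta) \geq \ell_i(\infty)$, and $M_{i+1}(\theta)$ is the indicator of
\[ \{Z_{i+1}=0\} \cap \{\mathbf{e} > Z_i(h_i(\theta)-\ell_i(\infty))\}. \]
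This event has conditional probability $e^{-h_i(\theta)Z_i}$, which proves the martingale property. It follows from~\eqref{eq:M} that $M_i(\theta)M_i(\theta') = M_i(\theta \oplus_i \theta')$, and~\eqref{eq:moments} follows by successive conditioning.
\end{proof}

Let $H(x) = -x\log x$ on $[0,1]$, with $H(0)=0$.

\begin{Lem} \label{lem:entropy}
We have $V_i(\theta) = e^\theta \, \E[H(M_i(\theta))]$. For $i \leq j$ and $\theta<\bar\theta_i$,
\begin{equation} \label{eq:pointwise}
\E\big[(M_j(\theta)-M_i(\theta))^2 \mid \Fcal_i\big] \leq 2H(M_i(\theta)) \left(1 - \frac{V_j(\theta)}{V_i(\theta)}\right).
\end{equation}
Moreover,
\begin{equation} \label{eq:key}
\E\big[\norm{M_j-M_i}^2 \mid \Fcal_i\big] \leq \sqrt{c_j-c_i}.
\end{equation}
\end{Lem}

\begin{proof}
For $\theta<\bar\theta_j$, differentiating~\eqref{eq:branching} at $\lambda=1$ and using~\eqref{eq:V2} gives
\[ \E[H(M_j(\theta)) \mid \Fcal_i] = H(M_i(\theta)) \, V_j(\theta)/V_i(\theta). \]
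This remains true for $\bar\theta_j \leq \theta<\bar\theta_i$, since both sides vanish. The case $i=0$ is the first assertion. As $H'' \leq -1$, we have
\[ H(y) \leq H(x) + H'(x)(y-x) - (y-x)^2/2, \quad x \in (0,1], \ y \in [0,1]. \]
Taking $x = M_i(\theta)$ and $y = M_j(\theta)$ and using the martingale property yields~\eqref{eq:pointwise}.

To prove~\eqref{eq:key} we may assume that $Z_i>0$ and integrate over $\theta<\bar\theta_i$ only, because $M_j(\theta) = M_i(\theta)$ otherwise. By~\eqref{eq:V2} we have $h_i'(\theta) = h_i(\theta)/V_i(\theta)$. Hence the measure
\[ \rho(d\theta) = \frac{H(M_i(\theta))}{V_i(\theta)} \, d\theta \quad \text{on } (0,\bar\theta_i) \]
equals $-dM_i$, and its mass is at most $1$. Put $D = V_i-V_j$, so that $0 \leq D \leq V_i$. By~\eqref{eq:pointwise} and the Cauchy--Schwarz inequality, the left-hand side of~\eqref{eq:key} is at most
\[ 2\int D e^{-2\theta} \rho(d\theta) \leq 2\left(\int D^2 e^{-4\theta} \rho(d\theta)\right)^{1/2} \leq 2\left(\int_0^\infty D e^{-2\theta} d\theta\right)^{1/2}. \]
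By~\eqref{eq:clock}, the last quantity is $\sqrt{c_j-c_i}$.
\end{proof}

Since $Y_i \in \{0\} \cup [h_i(\theta),\infty)$, the first assertion of the lemma also gives
\begin{equation} \label{eq:h-bound}
V_i(\theta) \leq e^\theta \sup_{y \geq h_i(\theta)} y e^{-y}.
\end{equation}
So $h_i(\theta)$ stays bounded as long as $V_i(\theta)$ stays away from $0$.

\begin{Lem} \label{lem:equi}
For each $K$ there is an increasing function $\omega_K$ with $\omega_K(0+)=0$ such that, for every environment and every $n$,
\[ |V_i(\theta) - V_j(\theta')| \leq \omega_K\big(|c_i-c_j| + |\theta-\theta'|\big), \quad \theta,\theta' \leq K. \]
Consequently, every sequence of environments has a convergent subsequence, and in the limit $V$ is continuous and satisfies {\normalfont (S1)}.
\end{Lem}

\begin{proof}
As $M_i$ is decreasing, $\E|M_i(\theta)-M_i(\theta')| = |e^{-\theta}-e^{-\theta'}|$. Since $H$ is uniformly continuous, Lemma~\ref{lem:entropy} shows that all the functions $V_i$ have a common modulus of continuity on each bounded interval. For $i \leq j$, the function $V_i-V_j$ is non-negative and its integral against $e^{-2\theta}d\theta$ is $(c_j-c_i)/4$. By equicontinuity, it is uniformly small on $(0,K]$ when $c_j-c_i$ is small. The last assertion follows from compactness for the Hausdorff distance, the Arzel\`a--Ascoli theorem, \eqref{eq:V2} and~\eqref{eq:clock}.
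\end{proof}

\begin{Lem} \label{lem:charts}
Let $(i_n)$ be any sequence of generations. Write $\Phi^n$, $h^n$, $V^n$ and $\oplus^n$ for the objects attached to generation $i_n$ of the $n$-th process.
\begin{enumerate}[\normalfont (i)]
\item If $\Phi^n(\sigma_n\lambda) \to \phi(\lambda) \in (0,\infty)$ for all $\lambda>0$, then $V^n(\phi(\lambda)) \to \lambda\phi'(\lambda)$. If $\phi$ is non-constant, then $h^n(\theta)/\sigma_n$ tends to $0$, to $\phi^{-1}(\theta)$ or to $\infty$, according as $\theta$ lies below, in or above the range of $\phi$.
\item Assume that $V^n \to V$ pointwise. Then every scale of $V$ has a chart. If $V(\theta)>0$, then $\Phi^n(\lambda h^n(\theta))$ converges to the chart with $\phi(1)=\theta$. Moreover, $\oplus^n$ converges locally uniformly to the operation $\oplus$ attached to $V$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The variables $\sigma_n Z_{i_n,n}$ converge in law. So $\phi$ is a Laplace exponent, and the derivatives in $\lambda$ converge as well. The first claim now follows from~\eqref{eq:V2} and Lemma~\ref{lem:equi}. The second one holds because $\phi$ is then strictly increasing.

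(ii) Fix $\theta$ and consider those $n$ for which $h^n(\theta)<\infty$; this includes all large $n$ if $V(\theta)>0$. Let $\phi$ be a limit point of $\phi^n(\lambda) = \Phi^n(\lambda h^n(\theta))$. Then $\phi(1)=\theta$, so $\phi$ is finite and positive by concavity, and $\lambda\phi'(\lambda) = V(\phi(\lambda))$ by~(i).

If $V(\theta)=0$, then $\phi$ is constant. If $V(\theta)>0$, then $\phi'>0$ and the range of $\phi$ is an open interval contained in $\{V>0\}$. By concavity, $\lambda\phi'(\lambda) \leq 2(\phi(\lambda)-\phi(\lambda/2))$, so $V$ tends to $0$ at each finite endpoint of this interval. The interval is thus a scale, and $\phi$ is its chart with $\phi(1)=\theta$. This chart is unique, so $\phi^n \to \phi$.

Now let $\theta' \leq \theta$. If $V(\theta)=0$, then $\theta \leq \theta \oplus^n \theta' \leq \theta \oplus^n \theta$. The right-hand side equals $\theta$ or $\phi^n(2)$, so it tends to $\theta$. If $V(\theta)>0$, then
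\[ \theta \oplus^n \theta' = \phi^n\big(1 + h^n(\theta')/h^n(\theta)\big) \longrightarrow \theta \oplus \theta' \]
by~(i). The convergence is locally uniform because $e^{-\theta \oplus_i \theta'} = \E[M_i(\theta)M_i(\theta')]$ is $1$-Lipschitz in each variable.
\end{proof}

\begin{Lem} \label{lem:tight}
For each $n$, let $(W_{i,n}, i \leq N_n)$ be a martingale with values in a fixed compact subset of a Hilbert space. Assume that
\[ \E\big[\norm{W_{j,n}-W_{i,n}}^2 \mid \Fcal_i\big] \leq \omega(c_{j,n}-c_{i,n}), \quad i \leq j, \]
where $\omega$ is finite and increasing, with $\omega(0+)=0$. Then the processes $(W_{\kappa_n(t),n}, t \geq 0)$ are tight in the Skorohod space.
\end{Lem}

\begin{proof}
Fix $\varepsilon>0$. Let $\tau_0=0$, and let $\tau_{l+1}$ be the first $i>\tau_l$ with $\norm{W_i-W_{\tau_l}}>\varepsilon$, or $\infty$ if there is none. By orthogonality of the increments, the expected number of finite $\tau_l$ is at most $1+\omega(1)/\varepsilon^2$. By Doob's inequality, on $\{\tau_l<\infty\}$,
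\[ \P\big(\tau_{l+1}<\infty, \ c_{\tau_{l+1}} - c_{\tau_l} \leq \delta \mid \Fcal_{\tau_l}\big) \leq \omega(\delta)/\varepsilon^2. \]
So, outside an event of probability at most $(1+\omega(1)/\varepsilon^2)\,\omega(\delta)/\varepsilon^2$, the times $c_{\tau_l}$ are more than $\delta$ apart. They cut $[0,\infty)$ into intervals, closed on the left, on each of which the path oscillates by at most $2\varepsilon$. This is the criterion of~\cite[Corollary~3.7.4]{EK}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof1}

\subsection{Proof of properties~\ref{p:tight} and~\ref{p:scales}}

Property~\ref{p:tight} follows from~\eqref{eq:key} and Lemma~\ref{lem:tight}. The direct part of property~\ref{p:scales} is Lemma~\ref{lem:charts}(ii). For the converse, the Laplace exponent $\phi$ of the limit is finite, positive and non-constant. Lemma~\ref{lem:charts}(i), with $\theta=\phi(1)$, gives $V_t(\theta) = \phi'(1)>0$ and $\sigma_n \sim h_{i_n,n}(\theta)$.

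\subsection{Convergence and proof of property~\ref{p:law}} \label{sub:law}

Assume that the environments converge to $(\T,V)$. By Lemma~\ref{lem:charts}, $\oplus_{i_n,n} \to \oplus_t$ locally uniformly whenever $c_{i_n,n} \to t$. As this holds for every such sequence, a diagonal argument shows that $\oplus_t$ depends continuously on $t \in \T$. It is therefore right-continuous in $t \geq 0$. Note also that $c_{\kappa_n(t),n} \to \underline t$ for every $t$ outside the countable set $J$.

Let $M$ be a limit point of $(M^n)$. We claim that
\begin{equation} \label{eq:limit-moments}
\E\big[M_{t_1}(\theta_1) \cdots M_{t_k}(\theta_k)\big] = \exp\Big( -\theta_1 \oplus_{t_1} \big(\cdots \oplus_{t_{k-1}} \theta_k\big) \Big)
\end{equation}
for all $t_1 \leq \cdots \leq t_k$ and all $\theta_1,\ldots,\theta_k>0$. Integrate~\eqref{eq:moments} against a product of continuous functions with compact support, and let $n \to \infty$. This gives the integrated form of~\eqref{eq:limit-moments} for times outside a countable set, and then for all times by right-continuity. Both sides of~\eqref{eq:limit-moments} are right-continuous in $(\theta_1,\ldots,\theta_k)$, which proves the claim. These moments determine the finite-dimensional distributions of $M$. Hence $(M^n)$ converges.

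The right-hand side of~\eqref{eq:limit-moments} does not involve $t_k$. So $M_t(\theta_1)\cdots M_t(\theta_k)$ and $M_s(\theta_1 \oplus_t \cdots \oplus_t \theta_k)$ have the same expectation against any monomial in the values of $M$ up to time $s$. This proves~\eqref{eq:transition}. In turn, \eqref{eq:transition} determines the conditional law of $M_t$ given $\Fcal_s$ as a function of $M_s$, which is the Markov property.

With $s=t$ we get $M_t(\theta)M_t(\theta') = M_t(\theta \oplus_t \theta')$ almost surely. If $V_t(\theta)=0$, this gives $M_t(\theta)^2 = M_t(\theta)$. On a scale $I$, the decreasing function $m(\lambda) = M_t(\phi_I(\lambda))$ satisfies $m(\lambda+\mu) = m(\lambda)m(\mu)$ for rational $\lambda$ and $\mu$, so $m(\lambda) = e^{-\lambda Y_I}$. Finally, between two scales there is a point where $V_t$ vanishes. At this point $M_t$ equals $0$ or $1$, so by monotonicity it cannot take values in $(0,1)$ on both scales.

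\subsection{Proof of property~\ref{p:class}}

We have just seen that convergence of the environments is sufficient. In the limit,
\[ V_t(\theta) = e^\theta \, \E[H(M_t(\theta))]. \]
Indeed, both sides vanish if $V_t(\theta)=0$. Otherwise $-\log M_t(\theta)$ has as Laplace exponent the chart with $\phi(1)=\theta$, and both sides equal $\phi'(1)$. Moreover, by (S1), $\T$ is the range of $t \mapsto 1-4\int V_t(\theta)e^{-2\theta}d\theta$. So the law of $M$ determines $(\T,V)$. If $(M^n)$ converges, the environments thus have a single limit point, and they converge by Lemma~\ref{lem:equi}.

Let us check that the limit is a scale system. Conditions (S1) and (S2) are given by Lemmas~\ref{lem:equi} and~\ref{lem:charts}. For (S3), choose generations $i_n(k)$ with $c_{i_n(k),n} \to t_k$ and $i_n(0)=0$. For a scale $I$ of $V_{t_k}$, put $h_{I,n} = h_{i_n(k),n}(\phi_I(1))$. This sequence is eventually bounded by~\eqref{eq:h-bound}. Along a subsequence it converges to some $\delta_I$, for each of the countably many scales, and $\delta_I=0$ when $k=0$.

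If $\delta_I>0$ and $\theta \geq \sup I$, then $h_{i_n(k),n}(\theta) \to \infty$ by Lemma~\ref{lem:charts}(i). Hence $V_{t_k}(\theta)=0$ by~\eqref{eq:h-bound}, and $I$ is the rightmost scale.

Now let $I' \subset I$ be as in (S3). Let $\zeta_n$ be the number of descendants in generation $i_n(k+1)$ of one individual of generation $i_n(k)$, and let
\[ u_n(\lambda) = -h_{I,n}^{-1} \log \E\big[e^{-\lambda h_{I',n} \zeta_n}\big]. \]
Then $\Phi_{i_n(k+1),n}(\lambda h_{I',n}) = \Phi_{i_n(k),n}(u_n(\lambda) h_{I,n})$, so $u_n \to \phi_I^{-1} \circ \phi_{I'}$ by Lemma~\ref{lem:charts}. The function
\[ \big(1-e^{-h_{I,n} u_n(\lambda)}\big)/h_{I,n} = h_{I,n}^{-1} \, \E\big[1-e^{-\lambda h_{I',n}\zeta_n}\big] \]
is a Bernstein function with no drift, whose L\'evy measure is carried by $h_{I',n}\N$. Its limit $F$ is a Bernstein function. If $\delta_{I'}>0$, these L\'evy measures stay away from $0$ and have bounded mass. So $F$ has no drift and its L\'evy measure is carried by $\delta_{I'}\N$. This proves (S3).

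The fact that every scale system is a limit is proved in Section~\ref{app:system}.

\section{Proof of Theorem~\ref{thm:branch}} \label{sec:proof2}

In this section $n$ is large and all generations are at most $j_n$. Then $V_{i,n}(\theta) \geq V_{t_*}(\theta)/2$, so $h_{i,n}(\theta) \leq C$ for some constant $C$, by~\eqref{eq:h-bound}. By Lemma~\ref{lem:equi} there is a bounded increasing function $\omega$, with $\omega(0+)=0$, such that
\begin{equation} \label{eq:beta}
\sum_{k=i}^{j-1} \beta_{k,n} \leq \log \frac{V_{i,n}(\theta)}{V_{j,n}(\theta)} \leq \omega(c_{j,n}-c_{i,n}).
\end{equation}

\subsection{Proof of property~\ref{b:conv}}

By~\eqref{eq:pointwise} and~\eqref{eq:beta}, Lemma~\ref{lem:tight} applies to the martingales $M_{i \wedge j_n,n}(\theta) = \exp(-Y_{i \wedge j_n,n})$. Their joint moments, at generations whose clocks converge, tend to those of $M(\theta)$ by~\eqref{eq:moments} and~\eqref{eq:limit-moments}. This proves the two convergence statements. Next,
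\[ \E[e^{-\lambda Y_t} \mid \Fcal_s] = \E[M_t(\phi_t(\lambda)) \mid \Fcal_s] = M_s\big(\phi_s(u(s,t,\lambda))\big) = e^{-Y_s u(s,t,\lambda)}. \]
Finally, by~\eqref{eq:branching} and Lemma~\ref{lem:charts},
\begin{equation} \label{eq:u-conv}
u_{i,j}(\lambda) \to u(s,t,\lambda) \quad \text{whenever } i \leq j, \ c_{i,n} \to s \text{ and } c_{j,n} \to t,
\end{equation}
where $i$ and $j$ depend on $n$. Hence $u(s,t,\lambda)$ lies between $1$ and $\lambda$, and it is continuous in $s \leq t$ in $\T_*$.

\subsection{Proof of properties~\ref{b:A} and~\ref{b:eq}}

Fix $K>1$. The measures $\nu_k$ are carried by $[-C,\infty)$, and $g$ and $\partial_\lambda g$ are continuous on the compact set $[-C,\infty] \times [1/K,K]$. So $G_k$ and $G_k'$ are bounded on $[1/K,K]$ by a constant times $\beta_k$. Moreover, $1-h_kG_k(\lambda) = e^{-h_k(\psi_k(\lambda)-\lambda)}$ lies between $e^{-CK}$ and $e^{CK}$. It follows from~\eqref{eq:psi} that, on $[1/K,K]$,
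\begin{equation} \label{eq:step}
|\psi_k-\id| + |(\psi_k-\id)'| \leq C_K\beta_k \quad \text{and} \quad |\psi_k - \id - G_k| \leq C_K h_k \beta_k^2.
\end{equation}

\noindent \textit{First step: limits along a subsequence.} Put
\[ A_n(i,\lambda) = \sum_{k<i} (\psi_{k,n}(\lambda)-\lambda) \quad \text{and} \quad L_n(i) = \sum_{k<i} w\,\nu_{k,n}. \]
By~\eqref{eq:beta} and~\eqref{eq:step}, these quantities are bounded and equicontinuous as functions of $c_{i,n}$. Along a subsequence there are thus continuous functions $A$ and $L$ on $\T_*$ such that, whenever $c_{i_n,n} \to t$, $A_n(i_n,\cdot) \to A(t,\cdot)$ locally uniformly and $L_n(i_n) \to L(t)$ weakly on $[-C,\infty]$. Since $L$ is increasing, there is a finite measure $\Lambda$ on $\T_* \times [-C,\infty]$ with $\Lambda([0,t] \times \cdot) = L(t)$. Let $\mu$ be its time marginal.

For large $n$, the gap ending at $y \in J \cap \T_*$ is crossed by a single generation $k$, in the sense that $c_{k,n}$ and $c_{k+1,n}$ converge to its two endpoints. For this generation,
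\[ \psi_{k,n} - \id \to \Delta A(y,\cdot) \quad \text{and} \quad w\,\nu_{k,n} \to \Lambda(\{y\} \times \cdot). \]
By~\eqref{eq:step}, both $|\Delta A(y,\cdot)|$ and its Lipschitz constant on $[1/K,K]$ are at most $C_K\mu(\{y\})$.

\medskip

\noindent \textit{Second step: the equation.} Let $i \leq j$ be as in~\eqref{eq:u-conv}, and let $\lambda \in [1/K,K]$. We have
\begin{equation} \label{eq:discrete}
u_{i,j}(\lambda) = \lambda + \sum_{k=i}^{j-1} (\psi_k-\id)\big(u_{k+1,j}(\lambda)\big).
\end{equation}
Let $J_\delta$ be the finite set of $y \in J \cap (s,t]$ whose gap has length at least $\delta$. The term of the generation that crosses such a gap converges to $\Delta A(y,u(y,t,\lambda))$.

For large $n$, the other generations satisfy $c_{k+1,n}-c_{k,n} \leq 2\delta$, and hence $\beta_k \leq \omega(2\delta)$. By~\eqref{eq:step}, replacing $\psi_k-\id$ by $G_k$ in their terms changes the sum by $O(\omega(2\delta))$. Over these generations, the measure $\sum_k \delta_{c_{k+1,n}} \otimes w\,\nu_{k,n}$ converges weakly to the restriction of $\Lambda$ to $\{y \in (s,t] \setminus J_\delta\}$, by the first step. The convergence~\eqref{eq:u-conv} holds for all sequences, so it is uniform, and its limit is continuous. Therefore the sum of the $G_k(u_{k+1,j}(\lambda))$ converges to
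\[ \int_{y \in (s,t] \setminus J_\delta} g(x,u(y,t,\lambda)) \, \Lambda(dy \, dx). \]
Letting $n \to \infty$ and then $\delta \to 0$ in~\eqref{eq:discrete} gives~\eqref{eq:backward}. The same computation, with the constant $\lambda$ in place of $u_{k+1,j}(\lambda)$, gives the formula for $A$.

\medskip

\noindent \textit{Third step: uniqueness.} If two solutions of~\eqref{eq:backward} take values in $[1/K,K]$, the absolute value $f$ of their difference satisfies $f(s) \leq C'\int_{(s,t]} f \, d\mu$. Iterating $p$ times gives $f \leq K(C'\mu(\T_*))^p/p!$, so $f=0$.

It remains to show that $A$ does not depend on the subsequence. Choose $0=s_0<\cdots<s_p=t$ in $\T$ so that each cell $(s_l,s_{l+1})$ is a gap or is shorter than $\delta$. By~\eqref{eq:backward}, the difference
\[ \big(u(s_l,s_{l+1},\lambda)-\lambda\big) - \big(A(s_{l+1},\lambda)-A(s_l,\lambda)\big) \]
vanishes for a gap, and is $O(\mu((s_l,s_{l+1}])^2)$ otherwise. In the latter case $\mu((s_l,s_{l+1}]) \leq \omega(\delta)$ by~\eqref{eq:beta}. Hence $A(t,\lambda)$ is the limit of $\sum_l (u(s_l,s_{l+1},\lambda)-\lambda)$ as $\delta \to 0$. It is therefore determined by $V$, and the whole sequence $(A_n)$ converges.

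\section{Proof of Theorem~\ref{thm:linear} and Proposition~\ref{prop:bottleneck}} \label{sec:proof3}

\subsection{Proof of property~\ref{l:fdd}}

The function $n(1-e^{-U_n(s,t,\cdot)/n})$ is a Bernstein function, and it has the same pointwise limit points as $U_n(s,t,\cdot)$. So these limit points belong to $\Bcal$. Assume that $U_n(0,t,\cdot) \to U_t$ for each $t \in T$.

Let $s<t$, and pass to a subsequence along which $U_n(s,t,\cdot) \to v \in \Bcal$. We use the relation $U_n(0,t,\lambda) = U_n(0,s,U_n(s,t,\lambda))$ and monotonicity in $\lambda$. If $v=0$, then $U_t \leq a_s$. If $v=\infty$, then $U_t \geq b_s$. Otherwise $U_t = U_s \circ v$. Then $U_t$ is subordinate to $U_s$, unless $U_s$ is constant, in which case the two functions are equal and separated. Hence $(U_t)$ is a chain.

We prove~\eqref{eq:fdd} by induction on $k$. By the branching property, there is $z_n \in [0,\infty)$ such that
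\[ \E\big[e^{-\lambda_2X_n(t_2) - \cdots - \lambda_kX_n(t_k)} \mid X_n(t_1)=x\big] = e^{-xz_n}, \]
with $z_n=0$ if $k=1$. By the induction hypothesis, $U_n(0,t_1,z_n)$ converges to $\theta = S_{t_2,\lambda_2} \circ \cdots \circ S_{t_k,\lambda_k}(0)$, where $\theta=0$ if $k=1$. We must show that
\[ U_n(0,t_1,\lambda_1+z_n) \to S_{t_1,\lambda_1}(\theta). \]
We may assume that $z_n \to z \in [0,\infty]$.

If $z=0$, then $\theta \leq a_{t_1}$ and the limit is $U_{t_1}(\lambda_1)$. If $0<z<\infty$, then $\theta = U_{t_1}(z)$ and the limit is $U_{t_1}(\lambda_1+z)$. If $z=\infty$, then $\theta \geq b_{t_1}$, and concavity gives
\[ U_n(0,t_1,z_n) \leq U_n(0,t_1,\lambda_1+z_n) \leq (1+\lambda_1/z_n) \, U_n(0,t_1,z_n), \]
so the limit is $\theta$. In each case the limit is $S_{t_1,\lambda_1}(\theta)$. This proves~\eqref{eq:fdd}, and with it the convergence of the finite-dimensional distributions.

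\subsection{Proof of properties~\ref{l:converse} and~\ref{l:theta}}

We show in Section~\ref{app:chain} that every finite chain is the limit of some sequence $(X_n)$. So~\eqref{eq:fdd} defines a consistent family of laws, and Kolmogorov's theorem gives the process $X$. This works for any totally ordered set of times. When $T$ is countable, a diagonal argument over its finite subsets gives a single sequence $(X_n)$.

To construct $\Theta$, add after $T$ a new time $t_\theta$ for each rational $\theta>0$, in any order, with the constant function $U_{t_\theta}=\theta$. We still have a chain, because a constant is separated from or subordinate to any element of $\Bcal$. The variable $X(t_\theta)$ is $0$ or $\infty$, and $S_{t_\theta,\lambda}(x) = \max(x,\theta)$. By~\eqref{eq:fdd}, the events $\{X(t_\theta)=0\}$ have probability $e^{-\theta}$ and almost surely decrease in $\theta$. So $\Theta = \sup\{\theta : X(t_\theta)=0\}$ is standard exponential, and
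\[ \E\big[e^{-\lambda X(t)} ; \Theta>\theta\big] = e^{-S_{t,\lambda}(\theta)} \]
for rational $\theta$, and hence for all $\theta \in [0,\infty]$.

Taking $\theta=b_t$ shows that $X(t)=0$ on $\{\Theta>b_t\}$. Taking $\theta=a_t$ shows that $X(t)=\infty$ on $\{\Theta<a_t\}$. These inclusions are almost sure equalities, since $\P(X(t)=0) = e^{-b_t}$ and $\P(X(t)=\infty) = 1-e^{-a_t}$.

\subsection{Proof of Proposition~\ref{prop:bottleneck}}

By concavity, $U_n(r,t,\lambda) \to 0$ for every $\lambda$, so $U_t \leq a_r$. The function $s \mapsto a_s$ is increasing on $[0,r]$, with $a_0=0$. Since $(U_s)$ is a chain, no $a_s$ with $s \leq r$ lies in the open interval $(a_t,b_t)$.

In case I, the values $a_s$ cover $[0,a_r]$. Hence $(a_t,b_t)$ is empty, and $U_t$ is a constant equal to $a_\sigma$ for some $\sigma \leq r$. We conclude with property~\ref{l:theta} of Theorem~\ref{thm:linear}.

In case II, let $\sigma = \inf\{s \leq r : a_s \geq b_t\}$. Then $a_s \leq a_t$ for $s<\sigma$, and $a_s \geq b_t$ for $s \in (\sigma,r]$. The same property gives the result, since $\{0<X(t)<\infty\} = \{a_t<\Theta<b_t\}$ almost surely.

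In case III we have $U_n(r,t,\lambda) \sim p_n\lambda$. By concavity, $X_n(t)$ and $p_nX_n(r)$ have the same limits in law along subsequences. These limits are carried by $\{0,\infty\}$, which gives the criterion. Now fix $a \in (0,a_r)$. Since $U_n(0,r,\cdot)$ is continuous and vanishes at $0$, for large $n$ there is $p_n \in (0,1)$ with $U_n(0,r,p_n)=a$. For each fixed $p>0$ we have $U_n(0,r,p) \to U_r(p)>a$, so $p_n \to 0$. This choice gives $U_t=a$. The values $a=0$ and $a=a_r$ follow by a diagonal argument, and there is nothing to prove if $a_r=0$.

\appendix

\section{Construction of environments with a prescribed limit} \label{app}

Both constructions rely on the fact that one offspring distribution can act in prescribed ways on several well separated scales.

\begin{Lem} \label{lem:stack}
Let $f_1,\ldots,f_r$ be bounded Bernstein functions with $\sup f_l \leq \inf f_{l+1}$. For $R>1$ put $\sigma_l = \sigma R^{2(l-r)}$. Here either $\sigma=1/R$, or $\sigma>0$ is fixed and the L\'evy measure of $f_r$ is carried by $\sigma\N$. There is a measure $\varpi_R$ on $\{1,2,\ldots\}$, of mass $\sup f_r$, such that $v_R(h) = \int (1-e^{-hx}) \varpi_R(dx)$ satisfies
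\[ v_R(\sigma_l\lambda) \to f_l(\lambda) \quad \text{as } R \to \infty, \]
for each $l$, locally uniformly in $\lambda>0$.
\end{Lem}

\begin{proof}
Being bounded, $f_l$ has no drift, and its L\'evy measure $\pi_l$ has mass $\sup f_l - \inf f_l$. Put $f_0=0$. Let $\varpi_R$ be the sum over $l$ of the image of $\pi_l$ under $x \mapsto \lceil x/\sigma_l \rceil$ and of an atom of mass $\inf f_l - \sup f_{l-1}$ at $\lceil R/\sigma_l \rceil$.

Multiply the positions by $\sigma_l$ and let $R \to \infty$. The parts with index less than $l$, and the atom with index $l$, go to $\infty$; their total mass is $\inf f_l$. The image of $\pi_l$ converges to $\pi_l$. The parts with index greater than $l$ go to $0$. This gives pointwise convergence, which is locally uniform by monotonicity.
\end{proof}

We will also use the Bernstein functions $\chi_m(\lambda) = 1/m + m(1-e^{-\lambda/m})$, $m \geq 1$. They are strictly increasing with values in $[1/m,2m]$, and they converge to the identity on $[0,\infty]$ as $m \to \infty$.

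\subsection{Every finite chain is a limit} \label{app:chain}

Call $(U_1,\ldots,U_K) \in \Bcal^K$ \emph{attainable} if it lies in the closure of the set of tuples
\[ (v_1, \ v_1 \circ v_2, \ \ldots, \ v_1 \circ \cdots \circ v_K), \]
where the $v_k$ are non-zero Bernstein functions with $v_k(0+)=0$. Given such $v_k$, take for $q_{k-1,n}$ the mixed Poisson law with generating function $s \mapsto \exp(-v_k(n(1-s))/n)$. Then $n\ell_{k-1,n}(\lambda/n) = v_k(n(1-e^{-\lambda/n}))$ converges locally uniformly to $v_k(\lambda)$. By a diagonal argument, every attainable tuple is thus the limit of the Laplace exponents of $(Z_{k,n}/n, 1 \leq k \leq K)$ for suitable environments.

It remains to prove that a tuple is attainable if each $U_l$ is separated from or subordinate to each earlier one. We use induction on $K$, the case $K=0$ being empty. Replacing $U_l$ by $\chi_m \circ U_l$ preserves the hypothesis, and the attainable tuples form a closed set. So we may assume that all the $U_l$ are bounded and positive.

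Call $l$ a \emph{root} if $U_l$ is not subordinate to an earlier function. In particular, $1$ is a root. Distinct roots give separated functions, which we list from left to right as $f_1,\ldots,f_r$. Subordination is transitive, so every $U_l$ can be written
\[ U_l = f_{j(l)} \circ w_l. \]
Here $w_l=\id$ if $l$ is a root. Otherwise $f_{j(l)}$ is non-constant and comes from an earlier root, and $w_l$ is a non-zero Bernstein function.

Apply Lemma~\ref{lem:stack} with $\sigma=1/R$. For $R^2 \geq 2m^2$, put
\[ v_1(\lambda) = v_R(\sigma_{j(1)}\lambda) \quad \text{and} \quad \widetilde U_l = \frac{\sigma_{j(l)}}{\sigma_{j(1)}} \, \chi_m \circ w_l, \quad 2 \leq l \leq K. \]
The new tuple satisfies the hypothesis. Indeed, let $2 \leq l<l'$. If $j(l) \neq j(l')$, then $\widetilde U_l$ and $\widetilde U_{l'}$ are separated, by the choice of $R$. If $j(l)=j(l')$ and $l$ is the root, then $\widetilde U_{l'} = \widetilde U_l \circ w_{l'}$. If $j(l)=j(l')$ and $l$ is not the root, then $\widetilde U_l$ and $\widetilde U_{l'}$ are obtained by applying one continuous and strictly increasing map to $U_l$ and $U_{l'}$. This preserves both relations.

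By induction, $(\widetilde U_2,\ldots,\widetilde U_K)$ is attainable. Since $v_1$ is continuous, so is the tuple $(v_1, v_1 \circ \widetilde U_2, \ldots, v_1 \circ \widetilde U_K)$. As $R \to \infty$ we have $v_1 \to U_1$ and $v_1 \circ \widetilde U_l \to f_{j(l)} \circ \chi_m \circ w_l$. Letting $m \to \infty$ completes the induction.

\subsection{Every scale system is a limit} \label{app:system}

Let $(\T,V)$ be a scale system. Fix $0=t_0<\cdots<t_K$ in $\T$, and spans as in (S3). We construct $q_{0,n},\ldots,q_{K-1,n}$ such that, for each $k \leq K$,
\begin{equation} \label{eq:induction}
V_{k,n} \to V_{t_k} \quad \text{and} \quad h_{I,n} := h_{k,n}(\phi_I(1)) \to \delta_I \ \text{ for each scale $I$ of $V_{t_k}$.}
\end{equation}
This is enough. Indeed, \eqref{eq:clock} and (S1) then give $c_{k,n} \to t_k$. Letting the finite set of times increase slowly with $n$ to a dense subset of $\T$, we obtain environments that converge to $(\T,V)$.

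Statement~\eqref{eq:induction} holds for $k=0$, since $V_{0,n}(\theta)=\theta$ and $h_{0,n}(\theta)=\theta/n$. Assume that it holds for some $k<K$. By Lemma~\ref{lem:charts}, $\Phi_{k,n}(\lambda h_{I,n}) \to \phi_I(\lambda)$, and $h_{I,n}/h_{\tilde I,n} \to 0$ when $I$ lies to the left of $\tilde I$.

Choose a finite list of \emph{targets}, numbered $1,\ldots,r$ from left to right. A target is either a scale of $V_{t_{k+1}}$, or a point at which $V_{t_{k+1}}=0<V_{t_k}$. If $V_{t_{k+1}}$ has a scale with positive span, we include it as the last target and take no point to its right. Let $\phi_l$ and $\delta_l$ be the chart and the span of target $l$. For a point, $\phi_l$ is the corresponding constant and $\delta_l=0$.

Each target lies in a scale $I=I(l)$ of $V_{t_k}$. Let $u_l = \phi_I^{-1} \circ \phi_l$, and let $F_l$ be the Bernstein function attached to $u_l$ in (S3); it is a constant if the target is a point. Put
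\[ f_{l,n} = \begin{cases} h_{I,n} \, \chi_{m_n} \circ F_l & \text{if } \delta_I=0, \\ \varepsilon_n + (1-\varepsilon_n)\,\delta_I F_l & \text{if } \delta_I>0. \end{cases} \]
These are bounded Bernstein functions. Recall that only the rightmost scale can have a positive span. So if $m_n \to \infty$ and $\varepsilon_n \to 0$ slowly enough, then for large $n$
\[ \sup f_{l,n} \leq \inf f_{l+1,n} \quad \text{and} \quad \sup f_{r,n} \leq 1. \]
Moreover, $f_{l,n}/h_{I,n} \to F_l$. If $\delta_r>0$, the L\'evy measure of $f_{r,n}$ is carried by $\delta_r\N$. In the first case of the definition, this is because $e^{-F_r/m_n}$ is the Laplace transform of a law on $\delta_r\N \cup \{\infty\}$.

For each large $n$, apply Lemma~\ref{lem:stack} to $f_{1,n},\ldots,f_{r,n}$, with $\sigma=\delta_r$ if $\delta_r>0$ and $\sigma=1/R$ otherwise. Take $R=R_n \geq n$ so large that the errors on $[1/n,n]$ are at most $\min_l h_{I(l),n}/n$. Let $q_{k,n}$ be $\varpi_R$ completed by an atom at $0$, so that $1-e^{-\ell_{k,n}} = v_R$.

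The numbers $\sigma_l=\sigma_{l,n}$ converge to $\delta_l$, and $v_R(\sigma_{l,n}\lambda)/h_{I,n} \to F_l(\lambda)$. Whether or not $\delta_I$ vanishes, this implies $\ell_{k,n}(\sigma_{l,n}\lambda)/h_{I,n} \to u_l(\lambda)$. Therefore
\[ \Phi_{k+1,n}(\sigma_{l,n}\lambda) \longrightarrow \phi_I(u_l(\lambda)) = \phi_l(\lambda). \]
By Lemma~\ref{lem:charts}(i), $V_{k+1,n} \to V_{t_{k+1}}$ on each target, and $h_{k+1,n}(\phi_l(1)) \to \delta_l$ for each target that is a scale.

Where $V_{t_k}=0$, we have $V_{k+1,n} \leq V_{k,n} \to 0$. To the right of a scale of $V_{t_{k+1}}$ with positive span, $V_{k+1,n} \to 0$ by Lemma~\ref{lem:charts}(i) and~\eqref{eq:h-bound}. Finally, let the list of targets grow slowly with $n$, so as to exhaust the scales of $V_{t_{k+1}}$ and a dense set of the remaining points. By the equicontinuity in Lemma~\ref{lem:equi}, we obtain~\eqref{eq:induction} at rank $k+1$. This completes the proof of Theorem~\ref{thm:main}.

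\end{document}
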